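\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\s}{\sigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof for two-speed BBM]
{The extremal process of two-speed\\ branching Brownian motion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J80, 60G70, 35K57}
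\keywords{branching Brownian motion, extremal processes, F-KPP equation,
Duhamel's formula, cluster point processes}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bovier and Hartung on
the maximum and the extremal process of two-speed branching Brownian motion
with increasing speeds $\s_1<\s_2$, including the description of the clusters.
We write the F-KPP equation as a first moment minus a Duhamel integral and
bound that integral by one explicit computation for each speed. No estimates on
travelling waves, localisation of paths, spine decomposition or truncated
second moments are needed.
\end{abstract}

\maketitle

\section{Introduction}

In standard branching Brownian motion (BBM), particles perform independent
Brownian motions, and each of them is replaced, at rate one, by $k\geq1$
children with probability $p_k$. We assume that $\sum_k kp_k=2$ and
$\sum_k k^2p_k<\infty$. The process starts from one particle at the origin, and
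we write $\bar x_k(s)$, $k\leq n(s)$, for the positions at time $s$.

The extremes of BBM are tied to the F-KPP equation by McKean's representation
\cite{McKean}. The limit law of the maximum was found by Bramson \cite{Bramson}
and by Lalley and Sellke \cite{LS}, and the extremal process was constructed in
\cite{ABK,ABBS}. Models in which the variance of the motion depends on time go
back to Derrida and Spohn \cite{DS}. For two successive variances, Fang and
Zeitouni \cite{FZ} determined the order of the maximum in discrete time, and
Bovier and Hartung \cite{BH14} obtained the limit of the full extremal process
of BBM. Their main theorem concerns increasing variances. It is also the basis
of their treatment of general speed functions in \cite{BH15}.

The proof in \cite{BH14} combines Bramson's sharp bounds on the F-KPP equation,
a localisation of the ancestral paths of extremal particles, a truncated second
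moment computation and an auxiliary point process. Some of these steps have
since been replaced. Berestycki, Brunet, Cortines and Mallein \cite{BBCM} use a
spine to construct the clusters and to obtain the large deviation asymptotics
of the maximum, first studied by Chauvin and Rouault \cite{CR}. Brunet
\cite{Brunet} derives the corresponding F-KPP asymptotics for general initial
conditions from the Feynman--Kac formula for Brownian bridges. Luo \cite{Luo}
proves the analogous theorem for general two-speed branching random walks. He
combines precise large deviation estimates, established in a separate paper,
with a central limit theorem for the additive martingale, which he proves by a
spine and a truncated second moment.

We show here that for BBM the entire theorem follows from Duhamel's formula and
one-dimensional Gaussian integrals.

\subsection{Results}

Fix $0<b<1$ and $0\leq\s_1<\s_2$ with
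\begin{equation}\label{norm}
\s_1^2b+\s_2^2(1-b)=1,
\end{equation}
so that $\s_1<1<\s_2$. In two-speed BBM with time horizon $t$, the Brownian
motions have variance $\s_1^2$ per unit time on $[0,bt)$ and $\s_2^2$ on
$[bt,t]$. We denote the positions by $x_k(s)$, $k\leq n(s)$, and we realise the
process so that $x_k(s)=\s_1\bar x_k(s)$ for $s\leq bt$. Set
\[
\tilde m(t)=\sqrt2\,t-\frac1{2\sqrt2}\log t,\qquad
\EE_t=\sum_{k\leq n(t)}\delta_{x_k(t)-\tilde m(t)},
\]
and let
\begin{equation}\label{mart}
Y_s=\sum_{k\leq n(s)}e^{\sqrt2\s_1\bar x_k(s)-(1+\s_1^2)s}
\end{equation}
be the martingale that is called the McKean martingale in \cite{BH14}.
Convergence of point processes refers to the vague topology.

\begin{theorem}[Bovier and Hartung \cite{BH14}]\label{main}
The martingale $Y_s$ converges almost surely and in $L^1$ to a strictly
positive limit $Y$, and there is a constant $C'\in(0,\infty)$ such that the
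following holds.
\begin{itemize}
\item[(i)] For all $y\in\R$,
\[
\lim_{t\uparrow\infty}\P\Big(\max_{k\leq n(t)}x_k(t)-\tilde m(t)\leq y\Big)
=\E\, e^{-C'Ye^{-\sqrt2y}}.
\]
\item[(ii)] Conditioned on $\max_{j\leq n(t)}\bar x_j(t)\geq\sqrt2\s_2t$, the
point process
\begin{equation}\label{gap}
\sum_{k\leq n(t)}\delta_{\bar x_k(t)-\max_{j\leq n(t)}\bar x_j(t)}
\end{equation}
converges in law, as $t\uparrow\infty$, to a point process $\Lambda$. Moreover,
$\EE_t$ converges in law to
\begin{equation}\label{limit}
\EE=\sum_{k,j}\delta_{\eta_k+\s_2\Lambda^{(k)}_j}.
\end{equation}
Here, given $Y$, the $\eta_k$ are the atoms of a Poisson point process with
intensity $\sqrt2\,C'Ye^{-\sqrt2y}dy$, and the $\Lambda^{(k)}_j$ are the atoms
of i.i.d.\ copies $\Lambda^{(k)}$ of $\Lambda$, independent of $Y$ and of the
$\eta_k$.
\end{itemize}
\end{theorem}

\begin{remark}
The factor $\sqrt2$ in the intensity is forced by (i). It is omitted in the
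statement in the introduction of \cite{BH14}, but appears in Section~7 there.
The degenerate case $b=1$, $\s_2=\infty$, which \cite{BH14} also allows, is
treated in Section~\ref{sec:infinite}. The companion result of \cite{BH14} for
$\s_1>\s_2$ is of a different nature and is not discussed here.
\end{remark}

\begin{remark}
The proof uses only that $\sum_kk^\alpha p_k<\infty$ for some $\alpha>1$, so
the assumption of a finite second moment can be weakened to this.
\end{remark}

\subsection{Outline of the proof}

Consider one minus the Laplace functional of the descendants of a single
particle. In Section~\ref{sec:duhamel} we write it as a first moment minus a
time integral of the F-KPP nonlinearity. The integrand is controlled by the
first moment itself, and turns out to decay exponentially away from the two
ends of $[0,t]$.

Section~\ref{sec:late} deals with the times after $bt$. Since $\s_2>1$, their
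contribution converges, and it changes only the constant in front of the first
moment. Section~\ref{sec:early} deals with the times before $bt$. Since
$\s_1<1$, their contribution is bounded by a power $\alpha>1$ of the term of
the particle in \eqref{mart}. In Section~\ref{sec:max} we multiply over the
particles alive at a fixed time. This gives the limit of the Laplace
functionals, part (i), and the properties of $Y$. In Section~\ref{sec:cluster}
the result of Section~\ref{sec:late}, applied once more, identifies the
clusters.

Several ingredients have precedents. Formula \eqref{c} for the constant appears
in \cite[Section~3]{Brunet}, where it is deduced after the asymptotics have
been proved by other means. The same section contains an integration like the
one in Lemma~\ref{decay}, for a different range of parameters. Moments of order
slightly above one are a classical tool for additive martingales \cite{Neveu}.
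Conditioning at a fixed time is the idea of \cite{LS}. The passage from
exponential behaviour under shifts to a cluster representation is familiar from
\cite{ABK,Maillard,SZ}. What we add is the observation that the Duhamel
integral can be estimated directly for both speeds, and that these two
estimates suffice for the whole theorem.

We use the following standard facts on point processes on $\R$, see
\cite[Chapters 12 and 16]{Kallenberg}. The Laplace functional on the set
$C_c^+$ of nonnegative continuous functions with compact support determines the
law. Convergence in law to a point process is equivalent to convergence of
these functionals to those of the limit. A family is tight if the numbers of
atoms in each bounded interval are tight. None of the results on BBM mentioned
above is used.

\section{The F-KPP equation in integral form}\label{sec:duhamel}

Let $G_V$ denote a centred Gaussian variable of variance $V\geq0$. For $V>0$
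its density can be written as
\begin{equation}\label{density}
\gamma_V(y)=\frac{e^{V-\sqrt2y}}{\sqrt{2\pi V}}\,
\exp\Big(-\frac{(y-\sqrt2V)^2}{2V}\Big).
\end{equation}
Bounding the last factor by one and integrating gives
\begin{equation}\label{tail}
\P(G_V>y)\leq\frac{e^{V-\sqrt2y}}{\sqrt{4\pi V}},\qquad y\in\R.
\end{equation}

We fix once and for all $\alpha\in(1,2]$ with $\alpha\s_1^2<1$, and note that
\begin{equation}\label{elem}
0\leq e^{-y}-1+y\leq\min(y,y^2)\leq y^\alpha,\qquad y\geq0.
\end{equation}
The nonlinear part of the F-KPP equation is
\[
\psi(u)=\sum_kp_k\big((1-u)^k-1+ku\big),\qquad u\in[0,1].
\]
By $1-ku\leq(1-u)^k\leq e^{-ku}$ and \eqref{elem},
\begin{equation}\label{psi}
0\leq\psi(u)\leq Ku^\alpha,\qquad K=\sum_kk^\alpha p_k.
\end{equation}
The next lemma is McKean's representation \cite{McKean} in Duhamel's form.

\begin{lemma}\label{duhamel}
Let $\s\geq0$, let $f:\R\to[0,1]$ be measurable, and put
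\[
U(s,x)=1-\E\prod_{k\leq n(s)}\big(1-f(x+\s\bar x_k(s))\big).
\]
Then
\begin{equation}\label{D}
U(s,x)=e^s\,\E f(x+G_{\s^2s})
-\int_0^se^{s-q}\,\E\,\psi\big(U(q,x+G_{\s^2(s-q)})\big)\,dq .
\end{equation}
In particular, $U(s,x)\leq e^s\,\E f(x+G_{\s^2s})$.
\end{lemma}

\begin{proof}
We have $1-\sum_kp_k(1-u)^k=2u-\psi(u)$. Conditioning on the first branching
event therefore gives
\[
U(q,y)=e^{-q}\,\E f(y+G_{\s^2q})
+\int_0^qe^{-(q-q')}\,\E\big[(2U-\psi(U))(q',y+G_{\s^2(q-q')})\big]\,dq'.
\]
Fix $s$ and $x$. For $q\leq s$ let $F(q)=\E\, U(q,x+G_{\s^2(s-q)})$ and
$R(q)=\E\,\psi(U(q,x+G_{\s^2(s-q)}))$. Averaging the last display over
$y=x+G_{\s^2(s-q)}$ yields
\[
e^qF(q)=F(0)+\int_0^qe^{q'}\big(2F(q')-R(q')\big)\,dq'.
\]
Hence $F$ is absolutely continuous and $F'=F-R$ almost everywhere. Thus
$F(s)=e^sF(0)-\int_0^se^{s-q}R(q)\,dq$, which is \eqref{D}.
\end{proof}

Our test functions form the class $\TT$ of measurable $\phi:\R\to[0,\infty]$
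that vanish on $(-\infty,-a]$ for some $a=a(\phi)$. We write $\pair\mu\phi$ for
the sum of $\phi$ over the atoms of $\mu$, and set $e^{-\infty}=0$. The class
$\TT$ contains $C_c^+$. It also contains the function $\chi_y$ that equals
$\infty$ on $(y,\infty)$ and $0$ elsewhere, for which $e^{-\pair\mu{\chi_y}}$
is the indicator that $\mu$ has no atom above $y$. The maximum and the extremal
process can thus be treated together.

\section{Asymptotic behaviour at the second speed}\label{sec:late}

Let $\phi\in\TT$ and $g=1-e^{-\phi}$. Let $v$ be the function $U$ of
Lemma~\ref{duhamel} for $\s=\s_2$ and $f=g$, that is,
\[
v(\tau,y)=1-\E\exp\Big(-\sum_{k\leq n(\tau)}\phi(y+\s_2\bar x_k(\tau))\Big).
\]
Define
\[
I(\tau)=e^{-(1+\s_2^2)\tau}\int_\R\psi(v(\tau,y))\,e^{-\sqrt2y}\,dy .
\]

\begin{lemma}\label{decay}
There are $\delta>0$, $\theta>1$ and $C<\infty$, not depending on $\phi$, such
that if $g\leq\epsilon\one_{(-a,\infty)}$ with $\epsilon\in(0,1]$, then
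\[
I(\tau)\leq C\epsilon^\theta e^{\sqrt2a}e^{-\delta\tau},\qquad\tau\geq0.
\]
\end{lemma}

\begin{proof}
Since $\s_2>1$ and $\alpha>1$, we can choose $\lambda$ with
$\max(\sqrt2/\s_2,\sqrt2/\alpha)<\lambda<\sqrt2$. Put
$\kappa(\lambda)=1/\lambda+\lambda\s_2^2/2$. As
$g(y)\leq\epsilon e^{\lambda(y+a)}$, Lemma~\ref{duhamel} gives
\[
v(\tau,y)\leq\epsilon e^{\tau}\,\E\, e^{\lambda(y+a+G_{\s_2^2\tau})}
=e^{\lambda(y-y_0)},\qquad
y_0=-a-\kappa(\lambda)\tau-\lambda^{-1}\log\epsilon .
\]
Also $v\leq1$. By \eqref{psi}, and because $\alpha\lambda>\sqrt2$,
\[
\int_\R\psi(v(\tau,y))e^{-\sqrt2y}dy
\leq K\int_\R\min\big(1,e^{\alpha\lambda(y-y_0)}\big)e^{-\sqrt2y}dy
=Ce^{-\sqrt2y_0},
\]
with $C=K\big(1/\sqrt2+1/(\alpha\lambda-\sqrt2)\big)$. Since
$1+\s_2^2=\sqrt2\kappa(\sqrt2)$, the claim follows with $\theta=\sqrt2/\lambda$
and $\delta=\sqrt2(\kappa(\sqrt2)-\kappa(\lambda))$. Here $\delta>0$ because
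$\kappa$ is strictly increasing on $[\sqrt2/\s_2,\infty)$.
\end{proof}

In particular $I$ is integrable for each $\phi\in\TT$, and we may define
\begin{equation}\label{c}
c(\phi)=\frac1{\sqrt{2\pi}}
\Big(\int_\R g(y)e^{-\sqrt2y}\,dy-\int_0^\infty I(\tau)\,d\tau\Big).
\end{equation}
The next proposition describes a BBM of variance $\s_2^2$ that starts from a
Gaussian position. We will apply it both to the two-speed process and to the
conditioned process in \eqref{gap}.

\begin{proposition}\label{late}
Let $T,V,z$ be functions of $t$ such that $V\geq\s_2^2T$ and, as
$t\uparrow\infty$, $T\to\infty$ and $z=-\sqrt2V+o(\sqrt V)$. Then, for all
$\phi\in\TT$,
\begin{equation}\label{late.1}
\lim_{t\uparrow\infty}\sqrt V\,e^{-V-T-\sqrt2z}\;
\E\, v\big(T,z+G_{V-\s_2^2T}\big)=c(\phi).
\end{equation}
\end{proposition}

\begin{proof}
Write $W=W(\tau)=V-\s_2^2\tau$. By \eqref{D},
\[
\E\, v\big(T,z+G_{V-\s_2^2T}\big)
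=e^T\,\E g(z+G_V)-\int_0^Te^{T-\tau}\,\E\,\psi\big(v(\tau,z+G_W)\big)\,d\tau .
\]
Insert the density $\gamma_W(y-z)$ of $z+G_W$ in the form \eqref{density}. The
expression under the limit in \eqref{late.1} becomes $(2\pi)^{-1/2}$ times
\begin{equation}\label{late.2}
\int_\R g(y)e^{-\sqrt2y}h(0,y)\,dy
-\int_0^T\!\!\int_\R e^{-(1+\s_2^2)\tau}\psi(v(\tau,y))e^{-\sqrt2y}
h(\tau,y)\,dy\,d\tau,
\end{equation}
where
\[
h(\tau,y)=\sqrt{\frac VW}\,\exp\Big(-\frac{(y-z-\sqrt2W)^2}{2W}\Big)
\leq\sqrt{\frac VW}.
\]
For fixed $\tau$ and $y$ we have $h(\tau,y)\to1$, by the assumption on $z$. Let
$\tau_*=V/(2\s_2^2)$. For $\tau\leq\tau_*$ we have $h\leq\sqrt2$. By dominated
convergence, \eqref{late.2} with the $\tau$-integral restricted to
$\tau\leq\tau_*$ tends to $\sqrt{2\pi}\,c(\phi)$. By Lemma~\ref{decay}, the
remaining part is at most a constant times
\[
e^{-\delta\tau_*}\int_{\tau_*}^{2\tau_*}\sqrt{V/W(\tau)}\,d\tau
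=2\sqrt2\,\tau_*e^{-\delta\tau_*}\longrightarrow0. \qedhere
\]
\end{proof}

\begin{corollary}\label{props}
The functional $c$ is nonnegative and nondecreasing on $\TT$, and
\begin{equation}\label{shift}
c(\phi(\cdot+x))=e^{\sqrt2x}c(\phi),\qquad x\in\R.
\end{equation}
The constant $C'=c(\chi_0)$ is finite and strictly positive, and
$c(\chi_y)=C'e^{-\sqrt2y}$.
\end{corollary}

\begin{proof}
The first two properties are inherited from $v$ through \eqref{late.1}.
Equation \eqref{shift} is a change of variables in \eqref{c}, and it gives the
value of $c(\chi_y)$. For $\epsilon\in(0,1)$ take the function
$\phi\leq\chi_0$ with $g=\epsilon\one_{(0,\infty)}$. By Lemma~\ref{decay},
\[
\sqrt{2\pi}\,C'\geq\sqrt{2\pi}\,c(\phi)
\geq\epsilon/\sqrt2-C\epsilon^\theta/\delta,
\]
which is positive for small $\epsilon$, since $\theta>1$.
\end{proof}

\section{The first speed and the McKean martingale}\label{sec:early}

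Let $w(s,x)=e^{\sqrt2x-(1+\s_1^2)s}$, so that
$Y_s=\sum_{k\leq n(s)}w(s,\s_1\bar x_k(s))$. The Gaussian moment generating
function gives, for any $\rho\geq1$,
\begin{equation}\label{moment}
e^q\,\E\, w(r+q,x+G_{\s_1^2q})^\rho
=w(r,x)^\rho\,e^{-(\rho-1)(1-\rho\s_1^2)q}.
\end{equation}
Recall that $\E\sum_{k\leq n(q)}f(\bar x_k(q))=e^q\,\E f(G_q)$ for $f\geq0$.
Thus the case $\rho=1$ shows that $Y_s$ is a positive martingale of mean one.
It has a finite almost sure limit $Y$. For $\rho=\alpha$, the rate in
\eqref{moment} is
\[
\beta=(\alpha-1)(1-\alpha\s_1^2)>0 .
\]

Fix $\phi\in\TT$. For $s\leq bt$, define $u_t(s,x)$ as one minus the
expectation of $\exp(-\sum_k\phi(x_k(t)-\tilde m(t)))$, where the sum runs over
the descendants of a particle that is at $x$ at time $s$.

\begin{proposition}\label{early}
There is $C_\phi<\infty$ such that, for all $r\geq0$ and $x\in\R$,
\[
\limsup_{t\uparrow\infty}\big|u_t(r,x)-c(\phi)w(r,x)\big|
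\leq C_\phi\,w(r,x)^\alpha .
\]
\end{proposition}

\begin{proof}
Let $T=(1-b)t$. By the branching property at time $bt$, we have
$u_t(s,x)=U(bt-s,x)$, where $U$ is the function of Lemma~\ref{duhamel} for
$\s=\s_1$ and $f=v(T,\cdot-\tilde m(t))$. So for $bt\geq r$, \eqref{D} reads
\begin{equation}\label{early.1}
\begin{split}
u_t(r,x)={}&e^{bt-r}\,\E\, v\big(T,x-\tilde m(t)+G_{\s_1^2(bt-r)}\big)\\
&-\int_0^{bt-r}e^q\,\E\,\psi\big(u_t(r+q,x+G_{\s_1^2q})\big)\,dq .
\end{split}
\end{equation}

For the first term, apply Proposition~\ref{late} with $V=t-\s_1^2r$ and
$z=x-\tilde m(t)$. Indeed $V-\s_2^2T=\s_1^2(bt-r)\geq0$ by \eqref{norm}, and
$z+\sqrt2V=O(\log t)$. Since $e^{-\sqrt2\tilde m(t)}=\sqrt t\,e^{-2t}$,
\[
e^{bt-r}\,\frac{e^{V+T+\sqrt2z}}{\sqrt V}=\sqrt{\frac tV}\;w(r,x).
\]
Hence the first term converges to $c(\phi)w(r,x)$.

For the second term, we bound $u_t$ by the expected number of descendants above
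$\tilde m(t)-a$, where $a=a(\phi)$. For $s\leq bt$ the remaining variance is
$t-\s_1^2s\geq(1-\s_1^2)t$, so \eqref{tail} gives, for all $y\in\R$,
\begin{equation}\label{early.2}
u_t(s,y)\leq e^{t-s}\,\P\big(G_{t-\s_1^2s}>\tilde m(t)-a-y\big)
\leq A\,w(s,y),\qquad A=\frac{e^{\sqrt2a}}{\sqrt{4\pi(1-\s_1^2)}} .
\end{equation}
By \eqref{psi}, \eqref{early.2} and \eqref{moment}, the integral in
\eqref{early.1} lies between $0$ and
\[
KA^\alpha w(r,x)^\alpha\int_0^\infty e^{-\beta q}\,dq
=KA^\alpha\beta^{-1}w(r,x)^\alpha. \qedhere
\]
\end{proof}

\section{Convergence of the Laplace functionals and of the maximum}
\label{sec:max}

\begin{theorem}\label{laplace}
For all $\phi\in\TT$,
\[
\lim_{t\uparrow\infty}\E\, e^{-\pair{\EE_t}\phi}=\E\, e^{-c(\phi)Y}.
\]
\end{theorem}

\begin{proof}
Fix $r$. Write $c=c(\phi)$, and for $k\leq n(r)$ let
$w_k=w(r,\s_1\bar x_k(r))$ and $u_{t,k}=u_t(r,\s_1\bar x_k(r))$. For $bt\geq r$
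the branching property at time $r$ gives
\[
\E\, e^{-\pair{\EE_t}\phi}=\E\prod_{k\leq n(r)}(1-u_{t,k}),
\qquad\text{while}\qquad e^{-cY_r}=\prod_{k\leq n(r)}e^{-cw_k}.
\]
All factors lie in $[0,1]$. Therefore, by \eqref{elem},
\[
\Big|\prod_{k}(1-u_{t,k})-e^{-cY_r}\Big|
\leq\sum_{k}\big|1-u_{t,k}-e^{-cw_k}\big|
\leq\sum_{k}\big(|u_{t,k}-cw_k|+c^\alpha w_k^\alpha\big).
\]
The left-hand side is at most one, and the sum has finitely many terms. Fatou's
lemma, Proposition~\ref{early} and \eqref{moment} now yield
\[
\limsup_{t\uparrow\infty}\big|\E\, e^{-\pair{\EE_t}\phi}-\E\, e^{-cY_r}\big|
\leq(C_\phi+c^\alpha)\,\E\sum_{k\leq n(r)}w_k^\alpha
=(C_\phi+c^\alpha)e^{-\beta r}.
\]
It remains to let $r\uparrow\infty$ and to use that $Y_r\to Y$ almost surely.
\end{proof}

Taking $\phi=\chi_y$ proves part (i) of Theorem~\ref{main}, by
Corollary~\ref{props}. The classical fact that $Y$ is non-degenerate comes out
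as a by-product.

\begin{corollary}\label{Y}
$Y_s\to Y$ in $L^1$, and $Y>0$ almost surely.
\end{corollary}

\begin{proof}
Take $\phi=\chi_0$ and put $\epsilon=C'e^{\sqrt2x}$. By Theorem~\ref{laplace},
applied to $\phi(\cdot+x)$, we have $u_t(0,x)\to1-\E e^{-\epsilon Y}$. So
Proposition~\ref{early} with $r=0$ says that
\[
1-\E e^{-\epsilon Y}=\epsilon+O(\epsilon^\alpha),\qquad\epsilon\downarrow0.
\]
Dividing by $\epsilon$ gives $\E Y=1$ by monotone convergence, and Scheff\'e's
lemma gives convergence in $L^1$. By the branching property at time one,
$\pi_0=\P(Y=0)$ satisfies $\pi_0=\E\,\pi_0^{n(1)}$. Since $n(1)\geq1$ and
$\P(n(1)\geq2)>0$, this forces $\pi_0\in\{0,1\}$, and $\E Y=1$ excludes
$\pi_0=1$.
\end{proof}

\section{The cluster process}\label{sec:cluster}

It remains to express $c(\phi)$ through the limit of \eqref{gap}. We write
$\mu+y$ for the point measure $\mu$ with all atoms shifted by $y$. Let
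\[
H_t=\sum_{k\leq n(t)}\delta_{\s_2\bar x_k(t)-\sqrt2\s_2^2t},
\]
let $M_t$ be its largest atom, and let $\Q_t=\P(\,\cdot\mid M_t>0)$. As
$\P(M_t=0)=0$, this is the conditional law in Theorem~\ref{main}. The process
$D_t=H_t-M_t$ is \eqref{gap} with all atoms multiplied by $\s_2$.

\begin{proposition}\label{cluster}
Under $\Q_t$, the process $D_t$ converges in law to a point process $D$ on
$(-\infty,0]$, and for all $\phi\in C_c^+$,
\begin{equation}\label{cluster.1}
c(\phi)=C'\int_\R\E\big[1-e^{-\pair{D+y}\phi}\big]\sqrt2\,e^{-\sqrt2y}\,dy .
\end{equation}
\end{proposition}

\begin{proof}
Proposition~\ref{late} with $T=t$, $V=\s_2^2t$ and $z=-\sqrt2V$ states that
\begin{equation}\label{cluster.2}
N_t\,\E\big[1-e^{-\pair{H_t}\phi}\big]\to c(\phi)
\quad\text{for }\phi\in\TT,\qquad N_t=\s_2\sqrt t\,e^{(\s_2^2-1)t}.
\end{equation}

We first show that $(H_t,M_t)$ converges in law under $\Q_t$. Taking
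$\phi=\chi_y$ gives $N_t\P(M_t>y)\to C'e^{-\sqrt2y}$. Hence, under $\Q_t$,
$M_t$ converges to an exponential variable with parameter $\sqrt2$. By
\eqref{tail}, for each $a$,
\[
\E_{\Q_t}H_t((-a,\infty))
\leq\frac{e^t\,\P(G_V>\sqrt2V-a)}{\P(M_t>0)}
\leq\frac{e^{\sqrt2a}}{\sqrt{4\pi}\,N_t\P(M_t>0)},
\]
which stays bounded as $t\uparrow\infty$. So $(H_t,M_t)$ is tight. Let $(H,M)$
be a subsequential limit. We have
\[
e^{-\pair{H_t}\phi}\one_{\{M_t>y\}}
=e^{-\pair{H_t}\phi}-e^{-\pair{H_t}{\phi+\chi_y}},
\]
and the law of $M$ has no atoms. Thus \eqref{cluster.2} gives
\begin{equation}\label{cluster.3}
\E\big[e^{-\pair H\phi};\,M>y\big]=\frac{c(\phi+\chi_y)-c(\phi)}{C'},
\qquad\phi\in C_c^+,\ y\geq0 .
\end{equation}
These numbers determine the law of $(H,M)$, so the whole family converges. The
map $(\mu,y)\mapsto\mu-y$ is continuous. Hence $D_t$ converges in law to
$D=H-M$, which, like $D_t$, has no atoms in $(0,\infty)$.

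Next we show that $D$ and $M$ are independent. By \eqref{cluster.3} and
\eqref{shift}, for $y,y'\geq0$,
\[
\E\big[e^{-\pair{H-y}\phi};\,M-y>y'\big]
=e^{-\sqrt2y}\,\E\big[e^{-\pair H\phi};\,M>y'\big].
\]
So, given $M>y$, the pair $(H-y,M-y)$ has the same law as $(H,M)$. Since
$D=(H-y)-(M-y)$, the law of $D$ given $M>y$ does not depend on $y$. This is the
claimed independence.

Now let $\phi\in C_c^+$ be supported in $(0,\infty)$. Then $\pair{H_t}\phi=0$
unless $M_t>0$, and \eqref{cluster.2} gives
\[
c(\phi)=\lim_{t\uparrow\infty}N_t\P(M_t>0)\,
\E_{\Q_t}\big[1-e^{-\pair{H_t}\phi}\big]
=C'\,\E\big[1-e^{-\pair{D+M}\phi}\big].
\]
By independence this is \eqref{cluster.1}, because the integrand there vanishes
for $y\leq0$. Replacing $\phi$ by $\phi(\cdot+x)$ multiplies both sides of
\eqref{cluster.1} by $e^{\sqrt2x}$. Hence \eqref{cluster.1} holds for all
$\phi\in C_c^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
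Part (i) and the assertions on $Y$ were proved in Section~\ref{sec:max}. By
Proposition~\ref{cluster}, the conditioned process \eqref{gap} converges to the
process $\Lambda$ obtained by dividing the atoms of $D$ by $\s_2$. Define $\EE$
by \eqref{limit}. Given $Y$, the pairs $(\eta_k,\Lambda^{(k)})$ form a Poisson
point process. Its Laplace functional and \eqref{cluster.1} give
\[
\E\, e^{-\pair\EE\phi}=\E\, e^{-c(\phi)Y},\qquad\phi\in C_c^+ .
\]
By \eqref{c}, $c(\epsilon\phi)\leq\epsilon\int\phi(y)e^{-\sqrt2y}dy\to0$ as
$\epsilon\downarrow0$. So $\pair\EE\phi<\infty$ almost surely, and $\EE$ is
locally finite. Theorem~\ref{laplace} now shows that $\EE_t$ converges in law
to $\EE$.
\end{proof}

\section{The case $\s_2=\infty$}\label{sec:infinite}

Let $b=1$ and $\s_1<1$. The particles move with variance $\s_1^2$ until time
$t$. At that time each of them makes an independent Gaussian jump of variance
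$(1-\s_1^2)t$, in accordance with \eqref{norm}. Theorem~\ref{main} then holds
with each cluster reduced to a single atom at $0$, as stated in \cite{BH14}.

To see this, define $c(\phi)=(2\pi)^{-1/2}\int g(y)e^{-\sqrt2y}dy$. The
conclusions of Corollary~\ref{props} are then immediate, with
$C'=1/\sqrt{4\pi}$. In the proof of Proposition~\ref{early}, replace $v(T,y)$
by $\E g(y+G_{(1-\s_1^2)t})$. With $V$ and $z$ as there, the first term of
\eqref{early.1} becomes $e^{t-r}\,\E g(z+G_V)$, which converges to
$c(\phi)w(r,x)$ by \eqref{density} and dominated convergence. The rest of
Sections~\ref{sec:early} and \ref{sec:max} is unchanged. Finally,
$\E e^{-c(\phi)Y}$ is now the Laplace functional of the mixed Poisson point
process with intensity $\sqrt2\,C'Ye^{-\sqrt2y}dy$.

\begin{thebibliography}{99}

\bibitem{ABBS} E.~A\"id\'ekon, J.~Berestycki, \'E.~Brunet and Z.~Shi.
Branching Brownian motion seen from its tip.
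\emph{Probab. Theory Related Fields} 157 (2013), 405--451.

\bibitem{ABK} L.-P.~Arguin, A.~Bovier and N.~Kistler.
The extremal process of branching Brownian motion.
\emph{Probab. Theory Related Fields} 157 (2013), 535--574.

\bibitem{BBCM} J.~Berestycki, \'E.~Brunet, A.~Cortines and B.~Mallein.
A simple backward construction of branching Brownian motion with large
displacement and applications.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), 2094--2113.

\bibitem{BH14} A.~Bovier and L.~Hartung.
The extremal process of two-speed branching Brownian motion.
\emph{Electron. J. Probab.} 19 (2014), no.~18, 1--28. arXiv:1308.1868.

\bibitem{BH15} A.~Bovier and L.~Hartung.
Variable speed branching Brownian motion 1. Extremal processes in the weak
correlation regime.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 12 (2015), 261--291.

\bibitem{Bramson} M.~Bramson.
Convergence of solutions of the Kolmogorov equation to travelling waves.
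\emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.

\bibitem{Brunet} \'E.~Brunet.
Ahead of the Fisher-KPP front. arXiv:2302.09968 (2023).

\bibitem{CR} B.~Chauvin and A.~Rouault.
KPP equation and supercritical branching Brownian motion in the subcritical
speed area. Application to spatial trees.
\emph{Probab. Theory Related Fields} 80 (1988), 299--314.

\bibitem{DS} B.~Derrida and H.~Spohn.
Polymers on disordered trees, spin glasses, and traveling waves.
\emph{J. Statist. Phys.} 51 (1988), 817--840.

\bibitem{FZ} M.~Fang and O.~Zeitouni.
Branching random walks in time inhomogeneous environments.
\emph{Electron. J. Probab.} 17 (2012), no.~67.

\bibitem{Kallenberg} O.~Kallenberg.
\emph{Foundations of Modern Probability}, 2nd edition. Springer, 2002.

\bibitem{LS} S.~P.~Lalley and T.~Sellke.
A conditional limit theorem for the frontier of a branching Brownian motion.
\emph{Ann. Probab.} 15 (1987), 1052--1061.

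\bibitem{Luo} L.~Luo.
The extremal process of two-speed branching random walk.
arXiv:2503.05994 (2025).

\bibitem{Maillard} P.~Maillard.
A note on stable point processes occurring in branching Brownian motion.
\emph{Electron. Commun. Probab.} 18 (2013), no.~5.

\bibitem{McKean} H.~P.~McKean.
Application of Brownian motion to the equation of
Kolmogorov-Petrovskii-Piskunov.
\emph{Comm. Pure Appl. Math.} 28 (1975), 323--331.

\bibitem{Neveu} J.~Neveu.
Multiplicative martingales for spatial branching processes.
In \emph{Seminar on Stochastic Processes, 1987}, 223--242. Birkh\"auser, 1988.

\bibitem{SZ} E.~Subag and O.~Zeitouni.
Freezing and decorated Poisson point processes.
\emph{Comm. Math. Phys.} 337 (2015), 55--92.

\end{thebibliography}

\end{document}
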